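\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathscr{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\pow}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Growth of subalgebras and subgroups of Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract:}~
Let $L$ be a Leavitt algebra, or the Leavitt path algebra of a countable graph, over an arbitrary field.
We show that intermediate growth does not occur in $L$.
Every finitely generated subalgebra of $L$ has polynomial or exponential growth, and every finitely generated multiplicative subgroup of $L$ is virtually nilpotent or has exponential growth.
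Both theorems rest on an alternative for algebras of matrices over non-commutative power series: such an algebra either satisfies a polynomial identity or grows exponentially.
}

\section*{Introduction}

There are finitely generated algebras \cite{Smith} and groups \cite{Grigorchuk} whose growth is neither polynomial nor exponential, so one wants to know which natural classes exclude them.
The classical case is that of linear groups, by the theorems of Milnor, Wolf and Tits \cite{Milnor,Wolf,Tits}.
A second family of results concerns objects governed by one pushdown stack.
Context-free languages have polynomial or exponential growth \cite{Trofimov,Incitti,BG}.
So do the Leavitt path algebras of finite graphs, by Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ}.
For Thompson's group $V$, R\"over showed that finitely generated torsion subgroups are finite \cite{Rover}.
Recently Bodart, D'Angeli, Perego and Rodaro showed that a finitely generated subgroup of $V$ is virtually abelian or contains a free subsemigroup \cite{BDPR}.

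\medskip

The two families meet in the Leavitt algebra $L_n$ \cite{Leavitt}, which is generated over a field $K$ by the operations of pushing and popping $n\geq2$ symbols.
The algebra $L_2$ contains the Leavitt path algebra of every countable graph \cite{BS}.
Its group of units contains $V$ \cite{Birget,Nekrashevych}, as well as $\GL_r(K[t,t^{-1}])$ for every $r$.
Our subject is the question whether it contains a subalgebra or a subgroup of intermediate growth.
The arguments for languages, graphs and $V$ count words, paths or vertices.
They do not apply to an arbitrary subalgebra, whose generators are linear combinations of stack operations and whose products may cancel.

\medskip

In the two statements below, $L$ denotes $L_n$ or the Leavitt path algebra of a countable graph, over any field.

\medskip

{\bf Growth theorem (algebras).}~{\it
Every finitely generated subalgebra of $M_r(L)$ has polynomial or exponential growth.}

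\medskip

Theorem \ref{th-algebras} is a more precise version.
It bounds the degree of growth, and it shows that in the polynomial case the stack is only used through a quotient of the free algebra satisfying a polynomial identity.
This extra information is what we need for groups.
Polynomial growth of the linear span would not be enough, since Grigorchuk's group has a faithful representation whose span has quadratic growth \cite{Bartholdi}.

\medskip

{\bf Growth theorem (groups).}~{\it
Every finitely generated subgroup of the multiplicative semigroup of $M_r(L)$ is virtually nilpotent or has exponential growth.}

\medskip

This is Theorem \ref{th-groups}.
The link between a subalgebra of $L_n$ and its use of the stack is a factorization of the generating series of all words in the generators.
It is a non-commutative form of the first-passage factorization used for quasi-birth-and-death and tree-like processes \cite{LR,BLM}.
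It replaces the subalgebra by two algebras of matrices over free power series, one for pushing and one for popping.
To these we apply the following result, proved as Theorem \ref{th-series}.

\medskip

{\bf Power series alternative.}~{\it
Let $B$ be a finitely generated subalgebra of $M_r(K\pow{t_1,\dots,t_d})$, and let $f_B(\ell)$ be the dimension of its truncation in degrees $\leq\ell$.
Then either $f_B$ grows exponentially, or $f_B(\ell)=O(\ell^r)$ and $B$ satisfies a polynomial identity.}

\medskip

For $r=1$ this belongs to the circle of ideas around Cohn's weak algorithm and Bergman's centralizer theorem \cite{Cohn,Bergman}.
For general $r$ we reduce to irreducible diagonal blocks, and then separate two factors of a product by inserting an element of bounded size.
Both steps are familiar for matrix product states \cite{FNW}.
The difficulty here is that the entries are not homogeneous, so that the leading terms of two matrices may multiply to zero whatever is inserted between them.

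\medskip

{\bf Notation.}~
Subalgebras contain $1$ unless otherwise stated; adjoining it does not affect the type of growth.
A {\it PI algebra} is one that satisfies a polynomial identity.
If $A$ is generated by $a_1,\dots,a_d$, then $A_\ell$ is the span of the products of at most $\ell$ generators.
A non-decreasing function of $\ell$ is {\it polynomial} if it is $O(\ell^k)$ for some $k$, and {\it exponential} if it is at least $c^\ell$ for some $c>1$ and all large $\ell$.
We also use:
\begin{enumerate}
\item[--] the ring $\F=K\pow{t_1,\dots,t_d}$ of power series in non-commuting variables, and its monomials $t_w$, indexed by words $w$ of length $|w|$;
\item[--] the ideal $\m$ of series without constant term, and the order $\ord$ of a series, row or matrix, which is the least length of a monomial occurring in it;
\item[--] for a subalgebra $B$ of $M_r(\F)$, the dimension $f_B(\ell)$ of its image in $M_r(\F/\m^{\ell+1})$.
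\end{enumerate}
Extending the ground field preserves all these dimensions and only enlarges the rings and groups considered.
We therefore assume throughout that {\it $K$ is uncountable and algebraically closed}.

\medskip

{\bf Structure of the paper.}~
Section \ref{s-leavitt} puts generators in a linear form and factors their generating series.
Section \ref{s-series} proves the power series alternative and is independent of Section \ref{s-leavitt}.
Section \ref{s-growth} deduces the two growth theorems.
Section \ref{s-examples} contains examples and discusses the limits of the statements.

\section{Leavitt algebras. Linear generators. Factorization}
\label{s-leavitt}

We attach two algebras of power series to a finite subset of $M_r(L_n)$, and we compare their truncations with the growth of the algebra generated by this subset.

\subsection{Linear generators}

\subsubsection{}
The algebra $L_n$ has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations
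$$y_ix_j=\delta_{ij},\qquad \sum_i x_iy_i=1.$$
It is non-zero and simple \cite{AAS}, and it is graded by $\deg x_i=1$, $\deg y_i=-1$.
The linear anti-automorphism $*$ exchanging $x_i$ and $y_i$ extends to matrices by transposition.
For a word $\mu$, let $x_\mu$ be the corresponding product of the $x_i$.
Then $L_n$ is spanned by the elements $x_\mu x_\nu^*$, and for each $k$ we have
$$x_\mu^*x_\nu=\delta_{\mu\nu}\quad(|\mu|=|\nu|=k),\qquad \sum_{|\mu|=k}x_\mu x_\mu^*=1.$$
The first formula and the grading show that the $x_\mu$ are linearly independent.
Hence the subalgebra $R$ generated by the $x_i$ is free, and so is the subalgebra $R^*$ generated by the $y_i$.
We write $R_+$ for the ideal of $R$ generated by the $x_i$.

\subsubsection{}
A matrix over $L_n$ is called {\it linear} if its entries lie in the span of $1$, the $x_i$ and the $y_i$.

\begin{lemma}
\label{l-linear}
For every finite subset of $M_r(L_n)$, there is an injective unital homomorphism $M_r(L_n)\to M_{r'}(L_{n'})$, for some $r'$ and $n'\geq2$, which maps this subset to linear matrices.
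\end{lemma}

{\it Proof}.~
Choose $k\geq1$ such that all entries are combinations of elements $x_\mu x_\nu^*$ with $|\mu|,|\nu|\leq k$.
First apply to each entry the isomorphism
$$L_n\to M_{n^k}(L_n),\qquad a\mapsto(x_\alpha^*ax_\beta)_{|\alpha|=|\beta|=k}.$$
Each product $x_\alpha^*x_\mu x_\nu^*x_\beta$ is $0$, $x_\gamma$ or $x_\gamma^*$, with $|\gamma|\leq k$.
So we may assume that the entries are combinations of such $x_\gamma$ and $x_\gamma^*$.

Let $L'$ be the sum of the homogeneous components of $L_n$ whose degree is divisible by $k$.
It is generated by the $x_\lambda$ and $x_\lambda^*$ with $|\lambda|=k$, and these identify it with $L_{n^k}$.
An element $a$ of degree $j$ modulo $k$, with $0\leq j<k$, has the unique expansion $a=\sum_{|\mu|=j}x_\mu(x_\mu^*a)$.
Thus $L_n$ is a free right $L'$-module with basis $\{x_\mu:|\mu|<k\}$, and left multiplication embeds $L_n$ in a matrix algebra over $L'$.

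Let $|\gamma|\leq k$ and $|\mu|<k$.
The product $x_\gamma x_\mu$ is a basis element, or a basis element times some $x_\lambda$ with $|\lambda|=k$.
The product $x_\gamma^*x_\mu$ is $0$, or a basis element, or some $x_\delta^*$ with $1\leq|\delta|\leq k$.
In the last case it equals $\sum_{|\nu|=k-|\delta|}x_\nu x_{\delta\nu}^*$.
So $x_\gamma$ and $x_\gamma^*$ act by linear matrices.
\qed

\subsection{Factorization}
\label{ss-factor}
Let $a_1,\dots,a_d\in M_r(L_n)$ be linear, and let $A$ be the algebra they generate.

\subsubsection{}
We work in the ring $M_r(L_n)\pow{t_1,\dots,t_d}$, where the $t_j$ commute with the coefficients.
It contains $M_r(\F)$, which commutes with the scalar matrices $x_i$ and $y_i$.
By linearity,
$$a:=\sum_jt_ja_j=c+\sum_ip_ix_i+\sum_iq_iy_i,\qquad\hbox{with }c,p_i,q_i\in M_r(\m).$$
The coefficient of $t_w$ in $\mathcal{W}=(1-a)^{-1}$ is the product of generators spelled by $w$.
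The equation
$$S=\Bigl(1-c-\sum_iq_iSp_i\Bigr)^{-1}$$
has a unique solution $S\in M_r(\F)$, because its right-hand side is an $\m$-adic contraction.

\medskip

{\bf Definition.}~{\it
We set $P_i=Sp_i$ and $N_i=q_iS$, which lie in $M_r(\m)$.
We denote by $B^+$ (resp. $B^-$) the subalgebra of $M_r(\F)$ generated by the $P_i$ (resp. the $N_i$), and we set}
$$\mathcal{P}=\Bigl(1-\sum_iP_ix_i\Bigr)^{-1},\qquad \mathcal{N}=\Bigl(1-\sum_iN_iy_i\Bigr)^{-1}.$$

Since $y_ix_j=\delta_{ij}$, we have
$$\mathcal{N}^{-1}S^{-1}\mathcal{P}^{-1}=S^{-1}-\sum_iq_iy_i-\sum_ip_ix_i+\sum_iq_iSp_i=1-a.$$
Taking inverses gives the factorization
\begin{equation}
\label{eq-factor}
\mathcal{W}=\mathcal{P}\,S\,\mathcal{N}.
\end{equation}

\subsubsection{}
The factorization controls the growth of $A$ from both sides.

\begin{prop}
\label{p-compare}
For every $\ell$, we have
$$\frac{\max\{f_{B^+}(\ell),f_{B^-}(\ell)\}}{(n+1)r^2}\ \leq\ \dim A_\ell\ \leq\ r^2f_{B^+}(\ell)f_{B^-}(\ell).$$
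\end{prop}

{\it Proof}.~
Let $X_\ell\subset R$ be the span of the entries of the coefficients of $t_w$ in $\mathcal{P}$, for $|w|\leq\ell$.
Define $Y_\ell\subset R^*$ in the same way from $\mathcal{N}$.

We have $\mathcal{N}=\sum_\nu N_{\nu_1}\cdots N_{\nu_k}\,y_{\nu_1}\cdots y_{\nu_k}$, the sum being over all words $\nu=\nu_1\cdots\nu_k$.
Consider the array whose rows are indexed by the words $\nu$, and whose columns are indexed by the triples $(w,i,j)$ with $|w|\leq\ell$.
Its entry is the coefficient of $t_w$ in $(N_{\nu_1}\cdots N_{\nu_k})_{ij}$.
Its row rank is $f_{B^-}(\ell)$.
Its column rank is $\dim Y_\ell$, since $R^*$ is free.
Hence $\dim Y_\ell=f_{B^-}(\ell)$, and likewise $\dim X_\ell=f_{B^+}(\ell)$.

By (\ref{eq-factor}), the entries of the elements of $A_\ell$ lie in the span of $X_\ell Y_\ell$.
This gives the upper bound.

For the lower bound, let $E_\ell$ be the span of those entries, so that $\dim E_\ell\leq r^2\dim A_\ell$.
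The identity $\mathcal{N}=S^{-1}(1-\sum_iP_ix_i)\mathcal{W}$ gives $Y_\ell\subset E_\ell+\sum_ix_iE_\ell$.
The identity $\mathcal{P}=\mathcal{W}(1-\sum_iN_iy_i)S^{-1}$ gives $X_\ell\subset E_\ell+\sum_iE_\ell y_i$.
\qed

\subsubsection{}
The relations of $B^-$ clear the denominators of all elements of $A$ at once.

\begin{lemma}
\label{l-conductor}
Let $I$ be the kernel of the anti-homomorphism $R\to B^-$ sending $x_i$ to $N_i$.
Then $AI\subset M_r(R)$.
\end{lemma}

{\it Proof}.~
Let $\mathcal{R}$ be the subring $M_r(R)\pow{t_1,\dots,t_d}$.
Multiplying $\mathcal{N}=1+\mathcal{N}\sum_jN_jy_j$ on the right by $x_i$ gives $\mathcal{N}x_i=x_i+\mathcal{N}N_i$.
Since the $x_i$ commute with the $N_j$, induction on $k$ shows that
$$\mathcal{N}x_{i_1}\cdots x_{i_k}-\mathcal{N}N_{i_k}\cdots N_{i_1}\in\mathcal{R}.$$
So $\mathcal{N}\varphi\in\mathcal{R}$ for $\varphi\in I$.
As $\mathcal{P}S\in\mathcal{R}$, formula (\ref{eq-factor}) gives $\mathcal{W}\varphi\in\mathcal{R}$.
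The coefficients of $\mathcal{W}$ span $A$.
\qed

\section{Matrices over free power series}
\label{s-series}

This section proves the power series alternative.
We treat irreducible algebras first, and then show that every algebra is triangular with irreducible diagonal blocks.

\subsection{Kernels and uniformity}

\subsubsection{}
A matrix $e$ over $\F$ of order at least $\ell$ has unique expansions
$$e=\sum_{|w|=\ell}t_w\,e_w=\sum_{|w|=\ell}e^w\,t_w.$$
We call the matrices $e_w$ and $e^w$ its left and right {\it slices}.
On either side, the order of $e$ is $\ell$ plus the least order of a slice.
A row, column or matrix is called {\it primitive} if its constant term is non-zero.
A square matrix with invertible constant term is invertible, and conjugation by $\GL_r(\F)$ preserves orders.

The next lemma is a simple case of the inverse weak algorithm \cite{Cohn}.

\begin{lemma}
\label{l-kernel}
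Let $Q\subset\F^r$ be the set of columns annihilated by a given family of rows.
Then there is $u\in\GL_r(\F)$ whose first $s$ columns form a basis of the right module $Q$, where $s$ is the dimension of the space of constant terms of $Q$.
In particular, a strictly increasing chain of such kernels has at most $r+1$ terms.
The same statements hold with rows and columns exchanged.
\end{lemma}

{\it Proof}.~
Choose $u_1,\dots,u_s\in Q$ whose constant terms form a basis of that space.
Complete them by constant columns to an invertible matrix $u$.
If they do not generate $Q$, then $Q$ contains a non-zero column $q$ such that the first $s$ coordinates of $u^{-1}q$ vanish.
Take such a $q$ of least order.
It is not primitive, by the choice of $u_1,\dots,u_s$.
So $q=\sum_jq^jt_j$.
A row that annihilates $q$ annihilates each $q^j$, and the first $s$ coordinates of each $u^{-1}q^j$ vanish.
Some non-zero $q^j$ has smaller order than $q$, a contradiction.

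If two kernels $Q\subset Q'$ have the same $s$, then $u_1,\dots,u_s$ generate both.
This proves the assertion on chains.
\qed

\subsubsection{}
The assumption on $K$ is used to make non-vanishing uniform.

\medskip

{\bf Definition.}~{\it
A subalgebra $B$ of $M_r(\F)$ is {\rm irreducible} if $vBv'\neq0$ for every non-zero row $v$ and every non-zero column $v'$ over $\F$.}

\begin{lemma}
\label{l-uniform}
\begin{enumerate}
\item[(i)] Let $B\subset M_r(\F)$ be finitely generated and irreducible.
There are $c_1,\dots,c_q\in B$ and $D\geq1$ such that, for all primitive $e,e'\in M_r(\F)$, some $ec_je'$ has order less than $D$.
\item[(ii)] Let $z\in M_s(\F)$ annihilate no non-zero row.
There is $D\geq1$ such that $\ord(vz)<\ord(v)+D$ for every non-zero row $v$.
\end{enumerate}
\end{lemma}

{\it Proof}.~
Suppose that countably many polynomials in countably many unknowns have no common zero over $K$.
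Then finitely many of them already have none.
Otherwise they lie in a maximal ideal, whose residue field has countable dimension over $K$.
That field equals $K$, as $K$ is uncountable and algebraically closed, and we obtain a common zero.

(i). It suffices to treat a primitive row $v$ and a primitive column $v'$ in place of $e$ and $e'$.
After scaling, a coordinate of $v$ and a coordinate of $v'$ have constant term $1$.
Fix the positions of these two coordinates, for which there are finitely many choices.
The conditions $vcv'=0$, for $c$ in a countable basis of $B$, are polynomial equations in the coefficients of $v$ and $v'$.
They have no solution, so finitely many of them have none.
These involve finitely many $c$ and monomials of bounded length.

(ii). The same argument gives $D$ with $\ord(vz)<D$ for all primitive $v$.
If $v$ has order $\ell$, one of its left slices $v_w$, $|w|=\ell$, is primitive, and $(vz)_w=v_wz$.
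\qed

\subsection{Irreducible algebras}
In this subsection, $B\subset M_r(\F)$ is finitely generated and irreducible.
We write $B_{\geq\ell}$ for the elements of order at least $\ell$, and we set $g(\ell)=\dim B_{\geq\ell}/B_{\geq\ell+1}$.
Thus $f_B(\ell)=g(0)+\dots+g(\ell)$.

\subsubsection{}
The main point is that $g$ is supermultiplicative up to a bounded factor and a bounded shift.

\begin{prop}
\label{p-gap}
There are integers $D,\Delta\geq1$ such that, for all $\ell$ and $m$,
$$\max_{0\leq k<D}g(\ell+m+k)\ \geq\ g(\ell)g(m)/\Delta.$$
Consequently, either $g$ is bounded or $f_B$ is exponential.
\end{prop}

{\it Proof}.~
Take $c_1,\dots,c_q$ and $D$ from Lemma \ref{l-uniform} (i), and let $\kappa=\dim M_r(\F/\m^D)$.
Let $E$ be a complement of $B_{\geq\ell+1}$ in $B_{\geq\ell}$, and let $\alpha=\lceil g(\ell)/\kappa\rceil$.

We choose inductively $e_1,\dots,e_\alpha\in E$ and words $w_1,\dots,w_\alpha$ of length $\ell$ such that
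$$(e_i)_{w_i}\hbox{ is primitive},\qquad (e_i)_{w_h}\in M_r(\m^D)\ \hbox{ for }h<i.$$
At step $i$, the second requirement consists of at most $(i-1)\kappa<\dim E$ linear conditions.
So some non-zero $e_i\in E$ satisfies it.
This element has order exactly $\ell$, so it has a primitive slice, which defines $w_i$.
In the same way, with $\beta=\lceil g(m)/\kappa\rceil$, we choose $e'_1,\dots,e'_\beta\in B_{\geq m}$ and words $w'_1,\dots,w'_\beta$ of length $m$ with the corresponding properties for right slices.

We claim that the $\alpha\beta$ tuples $(e_ic_je'_k)_{1\leq j\leq q}$ are linearly independent in
$$(B_{\geq\ell+m}/B_{\geq\ell+m+D})^q.$$
Suppose that $\sum_{i,k}\lambda_{ik}\,e_ic_je'_k$ has order at least $\ell+m+D$ for every $j$.
This sum equals
$$\sum_{|w|=\ell,\ |w'|=m}t_w\Bigl(\sum_{i,k}\lambda_{ik}\,(e_i)_w\,c_j\,(e'_k)^{w'}\Bigr)t_{w'},$$
so every bracket lies in $M_r(\m^D)$.
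If the $\lambda_{ik}$ are not all zero, choose $(i_0,k_0)$ minimal for the product order with $\lambda_{i_0k_0}\neq0$.
Look at the bracket with $w=w_{i_0}$ and $w'=w'_{k_0}$.
Its terms with $i>i_0$ or $k>k_0$ lie in $M_r(\m^D)$ by construction.
By minimality, the only other term is the one with index $(i_0,k_0)$.
Hence $(e_{i_0})_{w}\,c_j\,(e'_{k_0})^{w'}$ has order at least $D$ for every $j$.
Both outer factors are primitive, which contradicts the choice of the $c_j$.

The claim gives $\alpha\beta\leq q\sum_{0\leq k<D}g(\ell+m+k)$.
This is the stated inequality, with $\Delta=qD\kappa^2$.

Finally, suppose that $g(\ell_0)\geq2\Delta$ for some $\ell_0$.
Taking $m=\ell_0$ repeatedly, we find integers $\ell_j\leq(j+1)(\ell_0+D)$ with $g(\ell_j)\geq2^j$.
Since $f_B$ is non-decreasing and $f_B(\ell_j)\geq g(\ell_j)$, it is exponential.
\qed

\subsubsection{}
In the bounded case, the algebra is represented over a commutative ring.

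\begin{prop}
\label{p-pi}
If $g$ is bounded, then $B$ embeds in $M_k(K[[T]])$ for some $k$.
In particular, it is a PI algebra.
\end{prop}

{\it Proof}.~
If $B_{\geq1}=0$, then $B$ embeds in $M_r(K)$.
We assume that $B_{\geq1}\neq0$.

We first find an element of $B_{\geq1}$ that is not nilpotent, by Utumi's argument with maximal annihilators.
Suppose that there is none.
By Lemma \ref{l-kernel}, we can choose a non-zero $b\in B_{\geq1}$ whose kernel on columns is maximal.
Let $c\in B$ with $cb\neq0$, and let $(cb)^j$ be the last non-zero power of $cb$.
The kernel of this power contains that of $b$, so the two are equal.
It also contains the columns of $cb$, whence $bcb=0$.
Thus $bBb=0$, contradicting irreducibility.

Let $z\in B_{\geq1}$ be non-nilpotent.
Replacing it by a power, we may assume that $z$ and $z^2$ annihilate the same rows.
By Lemma \ref{l-kernel}, after conjugating $B$ we may assume that these rows are the ones whose first $s$ coordinates vanish, with $s\geq1$.
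Then
$$z=\begin{pmatrix}\bar z&*\\0&0\end{pmatrix},\qquad\bar z\in M_s(\m).$$
If $v\bar z=0$, then $(v,0)z^2=0$, so $v=0$.
Let $D$ be given by Lemma \ref{l-uniform} (ii) for $\bar z$.

Let $\pi$ be the $r\times s$ matrix formed by the first $s$ columns of the identity, and let $U$ be the $\m$-adic closure of $B\pi$.
Since $z\pi=\pi\bar z$, the space $U$ is a left $B$-module and a right $K[[T]]$-module, with $T$ acting by $\bar z$.
It is faithful over $B$ by irreducibility, and torsion-free over $K[[T]]$ by the property of $\bar z$ just proved.
It remains to see that it is finitely generated over $K[[T]]$.

Let $U_\ell$ be the subspace of elements of order at least $\ell$, and let $\delta(\ell)=\dim U/U_\ell$.
If the integer $C$ bounds $g$, then $\delta(\ell)\leq C\ell$.
Hence $\delta(\ell+D)-\delta(\ell)\leq CD$ for infinitely many $\ell$.
By the choice of $D$, the kernel of $T$ on $U/U_{\ell+D}$ lies in $U_\ell/U_{\ell+D}$.
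So, for these $\ell$, its cokernel $U/(UT+U_{\ell+D})$ has dimension at most $CD$.

The dimension of $U/(UT+U_\ell)$ is non-decreasing in $\ell$, and therefore eventually constant.
Choose $u_1,\dots,u_k\in U$ spanning all these quotients.
As $T$ raises orders, these elements generate each $U/U_\ell$ over $K[[T]]$.
The resulting map $K[[T]]^k\to U$ is a continuous linear map between inverse limits of finite-dimensional spaces, with dense image.
It is therefore onto.
So $U$ is free of finite rank over $K[[T]]$, and $B$ embeds in its endomorphism ring.
\qed

\subsection{The alternative}

\begin{theorem}
\label{th-series}
Let $B$ be a finitely generated subalgebra of $M_r(\F)$.
Then either $f_B$ is exponential, or $f_B(\ell)=O(\ell^r)$ and $B$ is a PI algebra.
\end{theorem}

{\it Proof}.~
Suppose that $vBv'=0$ for some non-zero row $v$ and column $v'$.
The set of columns $q$ with $vBq=0$ is stable under $B$.
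It contains $v'$, and it is not all of $\F^r$.
By Lemma \ref{l-kernel}, a conjugate of $B$ is block upper triangular with two diagonal blocks.
By induction on $r$, we may therefore assume that $B$ is block upper triangular, and that its images $B_1,\dots,B_k$ in the diagonal blocks are irreducible.
Here $k\leq r$.

We have $f_B\geq f_{B_i}$ for each $i$.
So if $f_B$ is not exponential, Propositions \ref{p-gap} and \ref{p-pi} show that each $B_i$ is PI and that $f_{B_i}(\ell)=O(\ell)$.
The kernel of $B\to\prod_iB_i$ is nilpotent, so $B$ is PI.

Fix a finite generating set of $B$.
Each block of a product of generators is a sum of products
$$b_0\,\sigma_1\,b_1\cdots\sigma_j\,b_j,\qquad b_h\in B_{i_h},\quad i_0<\dots<i_j,$$
where each $\sigma_h$ is an off-diagonal block of a generator.
There are finitely many choices for the indices and the $\sigma_h$.
For each choice, the product modulo $\m^{\ell+1}$ is a multilinear function of the $b_h$ modulo $\m^{\ell+1}$.
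Hence $f_B(\ell)=O(\ell^k)$.
\qed

\section{Growth of subalgebras and subgroups}
\label{s-growth}

We now combine the two previous sections.
By \cite{BS}, the Leavitt path algebra of a countable graph embeds in $L_2$.
A multiplicative subgroup of $M_r(L_n)$ with identity element $e$ embeds in $\GL_r(L_n)$ by $g\mapsto g+1-e$.
In view of Lemma \ref{l-linear}, the growth theorems of the introduction thus reduce to subalgebras of $M_r(L_n)$ and subgroups of $\GL_r(L_n)$ with linear generators.

\subsection{Subalgebras}

\begin{theorem}
\label{th-algebras}
Let $A\subset M_r(L_n)$ be generated by finitely many linear matrices, and assume that it does not have exponential growth. Then:
\begin{enumerate}
\item[(i)] we have $\dim A_\ell=O(\ell^{2r})$;
\item[(ii)] there is an ideal $I$ of $R$ such that $R/I$ is a PI algebra and $AI\subset M_r(R)$.
\end{enumerate}
\end{theorem}

{\it Proof}.~
By the lower bound in Proposition \ref{p-compare}, neither $f_{B^+}$ nor $f_{B^-}$ is exponential.
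By Theorem \ref{th-series}, both are $O(\ell^r)$ and $B^-$ is PI.
The upper bound in Proposition \ref{p-compare} gives (i).
Lemma \ref{l-conductor} gives (ii), since $R/I$ is anti-isomorphic to $B^-$.
\qed

\subsection{Subgroups}

\subsubsection{}
\label{sss-facts}
We use three classical facts about a finitely generated group $H$ that does not have exponential growth.
\begin{enumerate}
\item[(G1)] If $H$ is linear over a field, then it is virtually nilpotent \cite{Tits,Milnor,Wolf}.
\item[(G2)] If $H$ is virtually polycyclic, then it is virtually nilpotent \cite{Wolf}.
\item[(G3)] A normal subgroup of $H$ with virtually nilpotent quotient is finitely generated \cite{Rosset}.
\end{enumerate}
We also use three facts about a finitely generated PI algebra $C$ over a field; see \cite{Braun}, \cite[Chapter 13]{MR} and \cite{Rowen}.
\begin{enumerate}
\item[(P1)] It has finitely many minimal prime ideals, and their intersection is nilpotent. So some finite product of prime ideals is zero.
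\item[(P2)] The lengths of its chains of prime ideals are bounded. The largest length is its Krull dimension.
\item[(P3)] If $C$ is prime with centre $Z$, then every non-zero ideal meets $Z\setminus\{0\}$, and $C\otimes_Z{\rm Frac}(Z)$ is finite-dimensional over ${\rm Frac}(Z)$.
\end{enumerate}
Finally, a submodule of finite codimension in a finitely generated $R$-module is finitely generated.
It follows that a product of ideals of finite codimension in $R$ has finite codimension.

\subsubsection{}
We regard the space of columns $L_n^r$ as a right $R$-module, and we denote its submodule $R^r$ by $\Lambda$.
For each $h\in M_r(L_n)$, there is $k$ such that $hx_\mu\in M_r(R)$ whenever $|\mu|=k$.
Equivalently, $h\Lambda R_+^k\subset\Lambda$.
In particular, $(h\Lambda+\Lambda)/\Lambda$ is finite-dimensional.

\medskip

{\bf Definition.}~{\it
Let $H$ be a finitely generated subgroup of $\GL_r(L_n)$.
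\begin{enumerate}
\item[(i)] We say that $H$ has {\rm bounded depth} if one value of $k$ works for all $h\in H$.
\item[(ii)] A subgroup of $H$ is {\rm admissible} if it is the last term of a finite chain of finitely generated subgroups starting at $H$, each normal in the previous one with virtually nilpotent quotient.
\end{enumerate}}

The following descent uses (G3) in the manner of Milnor's argument for solvable groups \cite{Milnor}.

\begin{prop}
\label{p-descent}
Let $H<\GL_r(L_n)$ be finitely generated and not of exponential growth.
Assume that $HI\subset M_r(R)$ for an ideal $I$ of $R$ such that $R/I$ is PI.
Then $H$ has an admissible subgroup of bounded depth.
\end{prop}

{\it Proof}.~
Since $I$ is two-sided, we have $H\Lambda I\subset\Lambda$.
By (P1), there are prime ideals $\p_1,\dots,\p_k$ containing $I$ such that
\begin{equation}
\label{eq-primes}
H\Lambda\,\p_1\cdots\p_k\subset\Lambda.
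\end{equation}

Suppose that some $\p_j$ has infinite codimension, and take the first such $j$.
We show that, after passing to an admissible subgroup, we can replace $\p_j$ in (\ref{eq-primes}) by a finite product of primes strictly containing it.
Set
$$\p=\p_j,\qquad\mathfrak{b}=\p_{j+1}\cdots\p_k,\qquad\Lambda_1=\Lambda\,\p_1\cdots\p_{j-1},\qquad M=\sum_{h\in H}h\Lambda_1.$$
Then $M\p\mathfrak{b}\subset\Lambda$.
The module $\Lambda_1$ is finitely generated and has finite codimension in $\Lambda$.
So $M/\Lambda_1$ is a sum of finite-dimensional $R$-modules.

Let $Z$ be the centre of $R/\p$, let $F$ be its field of fractions, and set
$$E=(M/M\p)\otimes_ZF.$$
The group $H$ acts $F$-linearly on $E$.
As $R/\p$ is infinite-dimensional, each of its finite-dimensional modules has a non-zero annihilator, and so is killed by a non-zero element of $Z$, by (P3).
Therefore $E$ is spanned by the image of $\Lambda_1$.
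By (P3) again, $E$ is finite-dimensional over $F$.

Let $H'$ be the kernel of the action on $E$.
By (G1) the group $H/H'$ is virtually nilpotent, and by (G3) the group $H'$ has a finite symmetric generating set $\Sigma$.
Let $v$ run over a finite generating set of $\Lambda_1$, and let $\sigma$ run over $\Sigma$.
The finitely many elements $(\sigma-1)v$ vanish in $E$, so a single non-zero $c\in Z$ kills their images in $M/M\p$.
Let $\mathfrak{c}$ be the preimage in $R$ of the ideal generated by $c$.
Since $c$ is central, we have $(\sigma-1)\Lambda_1\mathfrak{c}\subset M\p$ for all $\sigma\in\Sigma$.

The module $M\p$ is $H$-stable, and $\sigma_1\cdots\sigma_m-1=\sum_i\sigma_1\cdots\sigma_{i-1}(\sigma_i-1)$.
Hence $(h-1)\Lambda_1\mathfrak{c}\subset M\p$ for all $h\in H'$, and
$$H'\Lambda_1\mathfrak{c}\mathfrak{b}\ \subset\ \Lambda_1+M\p\mathfrak{b}\ \subset\ \Lambda.$$
The ideal $\mathfrak{c}$ strictly contains $\p$.
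By (P1), it contains a product of primes that contain it; this product is empty if $\mathfrak{c}=R$.
This is the required replacement.

Each replacement removes one of the Krull dimensions of the algebras $R/\p_i$, and inserts finitely many smaller ones.
These dimensions are bounded by (P2).
Their multiplicities, listed from the largest dimension down, thus decrease lexicographically, and the process stops.
We obtain an admissible subgroup $H_1$ and an ideal $\mathfrak{a}$ of finite codimension with $H_1\Lambda\mathfrak{a}\subset\Lambda$.

The ideals $R_+^i+\mathfrak{a}$ are constant from some index $i=m$ on.
Each $h\in H_1$ satisfies $h\Lambda(R_+^i+\mathfrak{a})\subset\Lambda$ for large $i$, hence also for $i=m$.
So $H_1$ has bounded depth.
\qed

\subsubsection{}
It remains to apply the descent twice, once on each side.

\begin{theorem}
\label{th-groups}
A finitely generated subgroup $G$ of $\GL_r(L_n)$ is virtually nilpotent or has exponential growth.
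\end{theorem}

{\it Proof}.~
Assume that $G$ does not have exponential growth.
By Lemma \ref{l-linear}, we may assume that it has a finite symmetric generating set of linear matrices.
Let $A$ be the span of $G$.
The dimension of $A_\ell$ is at most the size of the ball of radius $\ell$ in $G$.
So Theorem \ref{th-algebras} (ii) applies to $A$, and also to $A^*$, whose generators are linear too.

By Proposition \ref{p-descent}, the group $G$ has an admissible subgroup $H$ of bounded depth.
The group $H^*$ lies in $A^*$, so Proposition \ref{p-descent} applies to it as well.
We obtain an admissible subgroup $G_1$ of $G$ such that $G_1$ and $G_1^*$ both have bounded depth.
Thus there is $m$ such that
$$gx_\nu\in M_r(R),\qquad x_\mu^*g\in M_r(R^*)\qquad\hbox{for }g\in G_1\hbox{ and }|\mu|=|\nu|=m.$$

The entries of $x_\mu^*gx_\nu$ lie in $x_\mu^*R\cap R^*x_\nu$.
This space is contained in $R+R^*$ and involves only degrees between $-m$ and $m$, so it is finite-dimensional.
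Since $g=\sum_{\mu,\nu}x_\mu(x_\mu^*gx_\nu)x_\nu^*$, the group $G_1$ spans a finite-dimensional algebra.
It is therefore linear, and virtually nilpotent by (G1).

It follows that $G$ has a finite subnormal series with finitely generated virtually nilpotent factors.
So $G$ is virtually polycyclic, and we conclude by (G2).
\qed

\section{Examples and limits of the statements}
\label{s-examples}

We compute the factorization in the two simplest cases, and then say what the theorems do not give.

\subsection{Two examples}

\subsubsection{}
Take $r=1$, $a_1=x_1$ and $a_2=x_2$.
Then $S=1$, the $N_i$ vanish, and $P_1=t_1$, $P_2=t_2$.
The algebra $B^+$ is free of rank two, and $B^-=K$.
This is the exponential case of Theorem \ref{th-series}.

\subsubsection{}
Take $r=1$, $a_1=x_1$ and $a_2=y_1$, so that $A$ is the Toeplitz algebra with basis $\{x_1^iy_1^j\}$.
The equation for $S$ reads $S=(1-t_2St_1)^{-1}$, and its solution is the sum of the Dyck words.
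We get $B^+=K[St_1]$ and $B^-=K[t_2S]$, with $f_{B^\pm}(\ell)=\ell+1$, while
$$\dim A_\ell=(\ell+1)(\ell+2)/2.$$
So the exponent $2r$ of Theorem \ref{th-algebras} is attained for $r=1$.
The algebra $A$ contains matrix algebras of every size.
The polynomial identities therefore hold in $B^\pm$, and not in $A$ itself.

\subsection{Discussion of the statements}

\subsubsection{}
In characteristic $0$, the integral Heisenberg group lies in $\GL_3(K)$.
So ``virtually nilpotent'' cannot be replaced by ``virtually abelian'' in Theorem \ref{th-groups}.
Nor does that theorem extend to semigroups, since there are finitely generated semigroups of integer matrices with intermediate growth \cite{Okninski}.

\subsubsection{}
Our lower bounds count dimensions and do not produce free objects.
We do not prove that a subgroup of exponential growth contains a free subsemigroup, as it does in $V$ \cite{BDPR}, or that a subalgebra of exponential growth contains a free subalgebra.
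We also leave open whether the Gelfand--Kirillov dimension in Theorem \ref{th-algebras} is always an integer.

\end{document}
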